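\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\maj}{maj}
\renewcommand{\arraystretch}{1.3}

\title{K3 surfaces with a symplectic automorphism of order 4\\ and their quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

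\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ be a symplectic automorphism of order 4 of a K3 surface $X$, and let $\tilde Z$, $\tilde Y$ be the K3 surfaces that resolve $X/\tau^2$, $X/\tau$. We give a new proof of two theorems of Piroddi: the characterization of $\tilde Z$ by a lattice $\Gamma$, and the correspondence between the N\'eron--Severi lattices of the three surfaces when they are projective. We show that the three surfaces are governed by a single lattice of rank 8, in whose coordinates the push-forward maps are diagonal. The correspondence then reduces to a list of greatest common divisors. Neither a model of $\tau^*$ on the K3 lattice nor a computer is needed.
\end{abstract}

\section*{Introduction}
Let $X$ be a complex K3 surface, not necessarily projective, and let $\tau$ be an automorphism of order 4 that fixes its holomorphic 2-form. The minimal resolutions $\tilde Z$ of $Z=X/\tau^2$ and $\tilde Y$ of $Y=X/\tau$ are K3 surfaces too. Nikulin \cite{Nikulin2} attached to this situation two negative definite lattices of rank 14: the co-invariant lattice $\Omega_4\subset NS(X)$ and the exceptional lattice $M\subset NS(\tilde Y)$. For projective surfaces, one asks how the N\'eron--Severi lattice of a quotient depends on that of $X$. For involutions the answer is due to van Geemen and Sarti \cite{VGS} and to Garbagnati and Sarti \cite{GS}, following Morrison \cite{Morrison}. For order 3 it is due to Garbagnati and Prieto Monta\~nez \cite{GP}. Order 4 was settled by Piroddi \cite{Piroddi}, who also found a lattice $\Gamma$ that characterizes the intermediate surface $\tilde Z$.

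Piroddi's proof, the only one known to us, starts from an elliptic K3 surface of Picard number 20. From it she derives generators for the three cohomology lattices of rank 22, and the maps between them. She then lists the orbits of $O(\Omega_4)$, $O(M)$ and $O(\Gamma)$ on the discriminant groups, with the aid of a computer, and pushes forward nine series of polarizations. We work instead with the orthogonal complements of $M$, $\Gamma$ and $\Omega_4$, which are indefinite of rank 8. All three can be read off from $P=M^\perp$:
\[
M^\perp=P,\qquad \Gamma^\perp\simeq(P+2P^*)(2),\qquad \Omega_4^\perp\simeq P^*(4).
\]
The last formula is known: it goes back to Nikulin, and proofs were given by Garbagnati \cite{Garbagnati} and Whitcher \cite{Whitcher} (see \cite{Menet} for an analogue in prime order). The lattice $\Omega_4^\perp$ was computed in \cite{GS1}, and its discriminant form was compared with that of $M$ in \cite{CG}. The middle formula is the new ingredient. With these formulas the push-forward maps become diagonal, and Eichler's criterion, the usual tool for classifying polarizations, replaces the orbit computations.

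Section 1 collects the general facts on lattices that we use, and introduces $N$, $M$ and $\Gamma$. In Section 2 we prove the formulas above and deduce Theorem \ref{main1}. Section 3 treats projective surfaces and proves Theorem \ref{main2}. No result of \cite{Piroddi} is used.

We say that a K3 surface is \emph{$K$-polarized} if $K$ embeds primitively in its N\'eron--Severi lattice. The two statements, both due to Piroddi, are as follows.

\begin{thm}[see Thm. \ref{thm:Z}]\label{main1}
A K3 surface is isomorphic to $\tilde Z$, for some pair $(X,\tau)$ as above, exactly when it is $\Gamma$-polarized, where $\Gamma$ is the lattice of Definition \ref{def:Gamma}.
\end{thm}

The proof in \cite[Thm. 4.5.1]{Piroddi} is written for Picard number 14; ours covers every Picard number. In the next statement the Picard number is the least possible for a projective $X$, as in \cite[Thms. 5.3.3, 5.4.3]{Piroddi}.

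\begin{thm}[see Prop. \ref{prop:lattices}, Thm. \ref{thm:table}]\label{main2}
If $X$ is projective of Picard number 15, the N\'eron--Severi lattices of $X$, $\tilde Z$, $\tilde Y$ form one of the rows below, for some $d>0$. A prime denotes an overlattice of index 2, and a star a cyclic overlattice of index 4 (see Section \ref{sec:proj}).
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{row}&d\bmod 4&NS(X)&NS(\tilde Z)&NS(\tilde Y)\\ \hline
1&\text{any}&\Omega_4\oplus\langle2d\rangle&(\Gamma\oplus\langle4d\rangle)'&(M\oplus\langle8d\rangle)^\star\\ \hline
2&2&(\Omega_4\oplus\langle2d\rangle)'^{(1)}&(\Gamma\oplus\langle4d\rangle)^\star&(M\oplus\langle2d\rangle)'^{(1)}\\
3&2&(\Omega_4\oplus\langle2d\rangle)'^{(2)}&(\Gamma\oplus\langle4d\rangle)^\star&(M\oplus\langle2d\rangle)'^{(2)}\\ \hline
4&3&(\Omega_4\oplus\langle2d\rangle)'&(\Gamma\oplus\langle4d\rangle)^\star&(M\oplus\langle2d\rangle)'\\ \hline
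5&0&(\Omega_4\oplus\langle2d\rangle)'&(\Gamma\oplus\langle d\rangle)'&(M\oplus\langle2d\rangle)'\\
6&0&(\Omega_4\oplus\langle2d\rangle)^\star&(\Gamma\oplus\langle d\rangle)'&M\oplus\langle d/2\rangle\\ \hline
\end{array}
\]
Each entry is a single isometry class, and each row occurs for all the indicated $d$. The table gives a bijection between the families of surfaces $X$ and the families of projective $M$-polarized K3 surfaces of Picard number 15.
\end{thm}

\section{Lattices}
Root lattices are negative definite, $U$ is the hyperbolic plane, and $\Lambda=U^{3}\oplus E_8^{2}$ is the K3 lattice. For a nondegenerate even lattice $K$, we write $K(n)$ for $K$ with its form multiplied by $n$, and $K^*$ for its dual. The discriminant group $A_K=K^*/K$ carries the form $q_K$ with values in $\Q/2\Z$, and $\ell(K)$ is its least number of generators. The \emph{divisibility} $\dv(v)$ of a nonzero $v\in K$ is the positive generator of the ideal $v\cdot K$. Thus $v/\dv(v)$ is primitive in $K^*$.

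\subsection{Primitive sublattices and orbits of vectors}
Let $K\subset\Lambda$ be primitive and nondegenerate. Orthogonal projection identifies $\Lambda/K$ with $(K^\perp)^*$. The group $\Lambda/(K\oplus K^\perp)$ is the graph of an isomorphism $A_K\to A_{K^\perp}$, the \emph{gluing}, which changes the sign of the discriminant form. If $K_1$ is another primitive sublattice, two isometries $K\to K_1$ and $K^\perp\to K_1^\perp$ come from an isometry of $\Lambda$ exactly when they respect the gluings \cite[\S\S1.5--1.6]{Nikulin1}. Even lattices with the same signature and discriminant form lie in the same genus, that is, they are isometric over every $\Z_p$ \cite[Cor. 1.9.4]{Nikulin1}.

\begin{lemma}\label{lem:index}
Let $v\in K^\perp$ be primitive with $v^2\ne0$, and let $K_v$ be the primitive closure of $K\oplus\Z v$ in $\Lambda$. Then $K_v/(K\oplus\Z v)$ is cyclic, and its order is the divisibility of $v$ in $K^\perp$.
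\end{lemma}
\begin{proof}
Inside $\Lambda/K=(K^\perp)^*$ we have $K_v/K=\Q v\cap(K^\perp)^*=\Z\, v/\dv(v)$.
\end{proof}

\begin{theorem}[{special case of \cite[Thm. 1.14.2]{Nikulin1}}]\label{thm:Nik}
Let $T$ be an even indefinite lattice. Suppose that $\ell(T)\le\rk T-2$, or that $A_T$ is a 2-group and $U(2)$ is an orthogonal summand of $T$. Then $T$ is unique in its genus, and $O(T)\to O(q_T)$ is surjective.
\end{theorem}

\begin{corollary}\label{cor:extend}
Let $K,K_1\subset\Lambda$ be primitive. If $K^\perp$ satisfies the hypothesis of Theorem \ref{thm:Nik}, every isometry $K\to K_1$ extends to $\Lambda$.
\end{corollary}
\begin{proof}
Through the gluings, the isometry induces an isomorphism $q_{K^\perp}\to q_{K_1^\perp}$. By the theorem, this lifts to an isometry $K^\perp\to K_1^\perp$.
\end{proof}

\begin{theorem}[{Eichler's criterion, \cite[Prop. 3.3]{GHS}}]\label{thm:Eichler}
Let $T$ be an even lattice having $U^2$ as an orthogonal summand. Two primitive vectors of $T^*$ with the same square and the same class in $A_T$ lie in the same $O(T)$-orbit.
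\end{theorem}
In \cite{GHS} this is phrased for primitive $v\in T$, in terms of $v^2$ and the class of $v/\dv(v)$. The two versions agree, because that class has order $\dv(v)$.

\subsection{The lattices $N$, $M$ and $\Gamma$}
The \emph{Nikulin lattice} $N$ is generated by orthogonal vectors $n_1,\dots,n_8$ of square $-2$ and by their half-sum. The following fact is classical.

\begin{lemma}\label{lem:N}
The map $O(N)\to O(q_N)$ is surjective.
\end{lemma}
\begin{proof}
Through $s\mapsto\frac12\sum_{i\in s}n_i$, the group $A_N$ consists of the subsets $s\subset\{1,\dots,8\}$ of even size modulo complement, and $q_N(s)=-|s|/2$. The elements with $q_N=1$ are the 28 pairs, and two pairs are non-orthogonal exactly when they share one index. Seven pairs that meet one another have a common index. So an isometry of $q_N$ permutes the eight such sets of seven pairs, and acts on the pairs as a permutation of the $n_i$ does. The pairs generate $A_N$.
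\end{proof}

Let $R=A_3^4\oplus A_1^2$, with chains of roots $m^i_1,m^i_2,m^i_3$ $(i=1,\dots,4)$ and two further roots $\tilde m^1,\tilde m^2$. We call $m^i_1$ and $m^i_3$ the \emph{end roots}. Put
\[
(a;b)=\sum_{i=1}^4a_i\,\frac{m^i_1+2m^i_2+3m^i_3}{4}+\sum_{j=1}^2b_j\,\frac{\tilde m^j}{2},
\qquad\text{so that}\quad (a;b)^2=-\frac34\sum a_i^2-\frac12\sum b_j^2 .
\]
This identifies $A_R$ with $(\Z/4)^4\times(\Z/2)^2$. The lattice $M$ is generated by $R$ and $\mu=(1,1,1,1;1,1)$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item The form $-q_M$ is the discriminant form of $U(4)\oplus A_1^2$.
\item The vectors of $M^*$ in the $\Q$-span of the end roots have image $2A_M$ in $A_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A_M=\mu^\perp/\langle\mu\rangle$, a group of order 64, where $\mu^\perp\subset A_R$ is given by $\sum a_i+2\sum b_j\equiv0\pmod4$. Consider the following elements of $\mu^\perp$:
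\[
e=(1,1,0,0;1,0),\quad f=(1,0,1,0;0,1),\quad g_1=(0,2,0,0;1,0),\quad g_2=(0,0,2,0;0,1).
\]
Their squares are $0,0,\frac12,\frac12$ modulo 2. Modulo 1 we have $e\cdot f=\frac14$, and the other mutual products vanish. So they define a form-preserving map to $A_M$ from the discriminant group of $U(4)\oplus\langle2\rangle^2$. That group is nondegenerate of order 64, so the map is bijective. Since $U(-4)\simeq U(4)$, this proves (1).

A vector $\sum(s_im^i_1+t_im^i_3)$ is in $R^*$ exactly when all the numbers $2s_i$, $2t_i$, $s_i+t_i$ are integers. The classes of these vectors in $A_R$ are the $(a;0,0)$ with every $a_i$ even. Those in $\mu^\perp$ are $0,\ 2e,\ 2f,\ 2e+2f$ and their translates by $2\mu$. This proves (2).
\end{proof}

\begin{definition}\label{def:Gamma}
Let $\epsilon_1,\dots,\epsilon_6$ be vectors of square $-2$, orthogonal to one another and to $N$, and let $D_6(2)$ be spanned by the $\epsilon_i\pm\epsilon_j$. The lattice $\Gamma$ is generated by $D_6(2)\oplus N$ and
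\[
\xi_1=\epsilon_5+\frac{n_5+n_6+n_7+n_8}{2},\qquad \xi_2=\frac{\epsilon_1+\dots+\epsilon_6+n_5+n_6}{2}.
\]
It contains $D_6(2)\oplus N$ with index 4, so $|A_\Gamma|=2^8\cdot2^6/4^2=2^{10}$.
\end{definition}

\begin{remark}
This is the lattice of \cite[Def. 4.2.1]{Piroddi}. The six generators of the lattice $\hat R$ listed there are, in order, $\epsilon_1+\epsilon_2$, $\epsilon_5-\epsilon_4$, $-\epsilon_2-\epsilon_3$, $\epsilon_3+\epsilon_4$, $2\epsilon_5$, $\epsilon_5+\epsilon_6$. The curves numbered $3,4,5,8$ there are our $n_5,n_6,n_7,n_8$, and the two additional generators become $\xi_1,\xi_2$.
\end{remark}

\section{Quotients}

\subsection{The pull-back for a cyclic group}
Let a finite cyclic group $G$ act faithfully and symplectically on a K3 surface $X$. Let $V$ be the minimal resolution of $X/G$, with exceptional divisor $\Delta$, and let $M_G\subset H^2(V,\Z)$ be the primitive closure of the span of the components of $\Delta$. Remove from $X$ the finitely many points with nontrivial stabilizer, and call the result $X^\circ$. It is simply connected, and $H^2(X^\circ,\Z)=H^2(X,\Z)$. Hence the map $\pi:X^\circ\to X^\circ/G=V\setminus\Delta\subset V$ defines
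\[
\pi^*:H^2(V,\Z)\to H^2(X,\Z)^G ,
\]
which sends $H^{2,0}(V)$ onto $H^{2,0}(X)$. The push-forward $\pi_*$ is the adjoint of $\pi^*$. For completeness we include the proof of the next lemma, following \cite[\S2]{Garbagnati} and \cite[Thm. 2.1]{Whitcher}.

\begin{lemma}\label{lem:pull}
The map $\pi^*$ has kernel $M_G$ and induces an isometry $(M_G^\perp)^*(|G|)\simeq H^2(X,\Z)^G$. On $M_G^\perp\otimes\Q$, the map $\pi_*\pi^*$ is multiplication by $|G|$.
\end{lemma}
\begin{proof}
The restriction $H^2(V,\Z)\to H^2(V\setminus\Delta,\Z)$ is onto, because $H^3(V,V\setminus\Delta;\Z)\simeq H_1(\Delta,\Z)=0$. Since $H^1(X^\circ,\Z)=0$, the Cartan--Leray spectral sequence embeds the cokernel of $H^2(V\setminus\Delta,\Z)\to H^2(X^\circ,\Z)^G$ in $H^3(G,\Z)$, which vanishes for cyclic $G$. So $\pi^*$ is onto.

The map $\pi^*$ kills the components of $\Delta$ and its target is torsion free, so it factors through $H^2(V,\Z)/M_G=(M_G^\perp)^*$. A rational class orthogonal to $M_G$ comes from $X/G$, and on such classes $\pi^*$ is the pull-back by the map $X\to X/G$ of degree $|G|$. It therefore multiplies their products by $|G|$. This gives the injectivity on $(M_G^\perp)^*$ and, by adjunction, the last assertion.
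\end{proof}

\subsection{The orthogonal complements of $M$, $\Gamma$ and $\Omega_4$}\label{sec:three}
From now on a \emph{pair} $(X,\tau)$ is a K3 surface with a symplectic automorphism of order 4. We use the following facts from \cite[\S\S5--6]{Nikulin2}. The involution $\tau^2$ has eight fixed points; $\tau$ fixes four of them and exchanges the others in pairs. For $\tilde Z$ and $\tilde Y$, the lattice $M_G$ is $N$ and $M$ respectively, the roots named above being the exceptional curves.

The automorphism $\tau$ induces a symplectic involution $\hat\tau$ of $\tilde Z$. We number the curves so that $\hat\tau$ preserves $n_1,\dots,n_4$, exchanges $n_5$ with $n_6$, and exchanges $n_7$ with $n_8$. Near a fixed point, $\tau$ is $(u,v)\mapsto(iu,-iv)$. So $\hat\tau$ acts on each of $n_1,\dots,n_4$ by $(u:v)\mapsto(u:-v)$, with two fixed points, and it fixes no other point of $\tilde Z$. The minimal resolution of $\tilde Z/\hat\tau$ is a K3 surface that resolves $Y$, so it is $\tilde Y$. In each $A_3$ chain, the two disjoint curves are those over the fixed points of $\hat\tau$. Thus the exceptional curves of $\tilde Y\to\tilde Z/\hat\tau$ are the end roots of $M$.

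Lemma \ref{lem:pull} applies to each of the quotient maps
\[
\pi_2:X\dashrightarrow\tilde Z,\qquad \hat\pi:\tilde Z\dashrightarrow\tilde Y,\qquad \pi_4:X\dashrightarrow\tilde Y,
\]
and restriction to $X^\circ$ shows that $\pi_4^*=\pi_2^*\hat\pi^*$. Put
\[
I=H^2(X,\Z)^{\tau},\qquad S=H^2(\tilde Z,\Z)^{\hat\tau}\cap N^\perp,\qquad P=M^\perp\subset H^2(\tilde Y,\Z).
\]
The periods of the three surfaces lie in $I\otimes\C$, $S\otimes\C$ and $P\otimes\C$. By definition $\Omega_4=I^\perp$; its isometry class is the same for all pairs \cite[Thm. 4.7]{Nikulin2}.

\begin{proposition}\label{prop:three}
We have $I=\pi_4^*P^*$ and $S=\hat\pi^*(P+2P^*)$. Moreover,
\[
P\simeq U(4)\oplus U^2\oplus A_1^2,\qquad S\simeq(U^3\oplus A_1^2)(2),\qquad I\simeq U\oplus U(4)^2\oplus A_1^2 .
\]
\end{proposition}
\begin{proof}
The formula for $I$ is Lemma \ref{lem:pull}. By the same lemma, the $\hat\tau$-invariant classes are the $\hat\pi^*(p+m)$, where $p\in P^*$ and $m\in M^*$ correspond under the gluing. The class $\hat\pi^*p$ is orthogonal to $N$, since it is a pull-back by the morphism $\tilde Z\to Y$, which contracts every $n_i$. The class $\hat\pi^*m$ lies in $N\otimes\Q$, since $\pi_2^*\hat\pi^*m=\pi_4^*m=0$. Hence $\hat\pi^*(p+m)$ is in $S$ exactly when $\hat\pi^*m=0$, that is, when $m$ is in the span of the end roots. By Lemma \ref{lem:M}(2), a given $p$ glues to such an $m$ exactly when its class is in $2A_P$. This proves the formula for $S$.

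The lattice $P$ has signature $(3,5)$ and discriminant form $-q_M$, so its isometry class is given by Lemma \ref{lem:M}(1) and Theorem \ref{thm:Nik}. Inside $P\otimes\Q$ we then have
\[
P+2P^*=\tfrac12U(4)\oplus U^2\oplus A_1^2,\qquad P^*=\tfrac14U(4)\oplus U^2\oplus\tfrac12A_1^2,
\]
where the fractions multiply the vectors. Scaling the forms by 2 and by 4 gives $S$ and $I$.
\end{proof}

Fix such a splitting of $P$, and write its vectors as $(x,y,z)_P$, with $x\in\Z^2$, $y\in\Z^4$, $z\in\Z^2$. We obtain integral coordinates on $S$ and $I$ by setting
\[
(x,y,z)_S=\hat\pi^*(x/2,y,z)_P,\qquad (x,y,z)_I=\pi_4^*(x/4,y,z/2)_P .
\]
Let $Q(x)=x_1x_2$, $Q(y)=y_1y_2+y_3y_4$ and $|z|^2=z_1^2+z_2^2$. For $v=(x,y,z)$ we have
\begin{equation}\label{eq:forms}
\begin{array}{c|c|c|c}
&I&S&P\\ \hline
v^2/2&Q(x)+4Q(y)-|z|^2&2Q(x)+2Q(y)-2|z|^2&4Q(x)+Q(y)-|z|^2\\
\dv(v)&\gcd(x,4y,2z)&\gcd(2x,2y,4z)&\gcd(4x,y,2z)
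\end{array}
\end{equation}
where each gcd is taken over all eight entries. The last assertion of Lemma \ref{lem:pull} gives
\begin{equation}\label{eq:push}
\pi_{2*}(x,y,z)_I=(x,2y,z)_S,\qquad \pi_{4*}(x,y,z)_I=(x,4y,2z)_P .
\end{equation}

\begin{proposition}\label{prop:Gamma}
The orthogonal complement of $S$ in $H^2(\tilde Z,\Z)$ is isometric to $\Gamma$.
\end{proposition}
\begin{proof}
Let $E$ be the orthogonal complement of the $\hat\tau$-invariant lattice. By the definition of $S$, the lattice $E+N$ has finite index in $S^\perp$. Since $|A_{S^\perp}|=|A_S|=2^{10}=|A_\Gamma|$, it is enough to show that $E+N\simeq\Gamma$.

As for any symplectic involution, $E\simeq E_8(2)$ (\cite{Morrison}, \cite[\S1.3]{VGS}). So $E\otimes\Q$ has an orthogonal basis $\epsilon_1,\dots,\epsilon_8$ of vectors of square $-2$ such that $E$ is generated by the $\epsilon_i\pm\epsilon_j$ and $\frac12\sum\epsilon_i$. The classes $n_5-n_6$ and $n_7-n_8$ lie in $E$ and correspond to orthogonal roots of $E_8$. The Weyl group of $E_8$ is transitive on ordered pairs of orthogonal roots, because it is transitive on roots with stabilizer $W(E_7)$. We may therefore assume that
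\[
n_5-n_6=\epsilon_7+\epsilon_8,\qquad n_7-n_8=\epsilon_7-\epsilon_8 .
\]
The vectors $\epsilon_1,\dots,\epsilon_6$ are orthogonal to these two classes and to all invariant classes, hence to $N$. Now $E+N$ is generated by $D_6(2)\oplus N$ together with $\epsilon_5+\epsilon_7=\xi_1-n_6-n_8$ and $\frac12\sum\epsilon_i=\xi_2-n_6$.
\end{proof}

We identify $S^\perp$ with $\Gamma$. Each of $I$, $S$, $P$ satisfies the hypothesis of Theorem \ref{thm:Nik}. By Corollary \ref{cor:extend}, each of $\Omega_4$, $\Gamma$, $M$ thus has a unique primitive embedding in $\Lambda$ up to $O(\Lambda)$.

\subsection{Characterization of the surface $\tilde Z$}
We use the Torelli theorem and the surjectivity of the period map in the following form \cite[Ch. VIII, \S\S11, 14]{BHPV}. K3 surfaces whose lattices $H^2$ are Hodge isometric are isomorphic. A Hodge isometry that sends a K\"ahler class to a K\"ahler class comes from a unique isomorphism. Call $\omega\in\Lambda\otimes\C$ a \emph{period} if $\omega^2=0$ and $\omega\cdot\bar\omega>0$. If $\kappa\in\omega^\perp$ is real, $\kappa^2>0$, and no root of $\Lambda$ is orthogonal to both $\omega$ and $\kappa$, then some marked K3 surface has $H^{2,0}=\C\omega$ and K\"ahler class $\kappa$.

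Fix any pair $(X_0,\tau_0)$, for instance the Fermat quartic with $\tau_0=\mathrm{diag}(1,1,i,-i)$. Objects attached to it carry the index 0. The next lemma is Nikulin's argument from \cite[\S4]{Nikulin2}.

\begin{lemma}\label{lem:period}
For every period $\omega\in I_0\otimes\C$ there are a pair $(X,\tau)$ and an isometry $\varphi:H^2(X,\Z)\to H^2(X_0,\Z)$ such that $\varphi\tau^*=\tau_0^*\varphi$ and $\varphi(H^{2,0}(X))=\C\omega$.
\end{lemma}
\begin{proof}
The lattice $I_0^\perp$ has no roots: a root would be effective up to sign, and orthogonal to an invariant K\"ahler class. So each of the countably many roots orthogonal to $\omega$ cuts out a proper hyperplane in $(I_0\otimes\R)\cap\omega^\perp$. This space has signature $(1,5)$. Choose in it a vector $\kappa$ of positive square outside these hyperplanes, and let $(X,\varphi)$ be the marked surface given by $(\omega,\kappa)$. Then $\varphi^{-1}\tau_0^*\varphi$ has order 4 and fixes the 2-form and a K\"ahler class. Hence it comes from a symplectic automorphism of order 4.
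\end{proof}

\begin{theorem}\label{thm:Z}
A K3 surface $W$ is isomorphic to the surface $\tilde Z$ of some pair $(X,\tau)$ if and only if it is $\Gamma$-polarized.
\end{theorem}
\begin{proof}
For any pair, $\Gamma=S^\perp$ is primitive and orthogonal to the period of $\tilde Z$. So $\tilde Z$ is $\Gamma$-polarized.

Conversely, let $\Gamma\subset NS(W)$ be primitive. By the uniqueness of the embedding, there is an isometry $\psi:H^2(W,\Z)\to H^2(\tilde Z_0,\Z)$ with $\psi(\Gamma)=S_0^\perp$. It sends the period of $W$ to some $\eta\in S_0\otimes\C$. Apply Lemma \ref{lem:period} to $\omega=\pi_2^*\eta\in I_0\otimes\C$, and let $(X,\tau)$ and $\varphi$ be the result.

The isometry $\varphi$ identifies the invariant lattices of $\tau^2$ and $\tau_0^2$. By Lemma \ref{lem:pull}, it induces an isometry $(N^\perp)^*\to(N_0^\perp)^*$, hence an isometry $N^\perp\to N_0^\perp$, which sends $H^{2,0}(\tilde Z)$ to $\C\eta$. By Lemma \ref{lem:N}, there is an isometry $N\to N_0$ compatible with it under the gluings. So it extends to an isometry $H^2(\tilde Z,\Z)\to H^2(\tilde Z_0,\Z)$. Composing with $\psi^{-1}$ gives a Hodge isometry $H^2(\tilde Z,\Z)\to H^2(W,\Z)$, and therefore $W\simeq\tilde Z$.
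\end{proof}

\section{Projective surfaces and their quotients}\label{sec:proj}

\begin{notation}
Let $K$ be $\Omega_4$, $\Gamma$ or $M$, so that $K^\perp$ is $I$, $S$ or $P$. Consider the overlattices of finite index of $K\oplus\langle2n\rangle$, $n>0$, in which both summands are primitive and which embed primitively in $\Lambda$. We write $(K\oplus\langle2n\rangle)'$ for one of index 2, and $(K\oplus\langle2n\rangle)^\star$ for one of index 4. Since the embedding of $K$ is unique, these overlattices are the $K_v$ of Lemma \ref{lem:index}, where $v\in K^\perp$ is primitive, $v^2=2n$, and $\dv(v)$ is the index. We write $T_v$ for the orthogonal complement of $v$ in $K^\perp$; it is also the complement of $K_v$ in $\Lambda$.
\end{notation}

\subsection{The six types of polarization}
Let $L=(x,y,z)_I$ be primitive, with $L^2=2d>0$. Let $\hat L\in S$ and $\bar L\in P$ be the primitive vectors on the rays of $\pi_{2*}L$ and $\pi_{4*}L$. Every primitive vector of positive square in $S$ or $P$ arises in this way from exactly one $L$.

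Call an integer vector \emph{even} if all its entries are even, and \emph{odd} otherwise. We divide the vectors $L$ into six \emph{types}, by the conditions in the second column below. The other columns follow at once from \eqref{eq:forms} and \eqref{eq:push}; the last one lists $\dv(L),\dv(\hat L),\dv(\bar L)$.
\begin{equation}\label{eq:types}
\begin{array}{|c|l|c|c|c|c|}
\hline
&\text{condition}&d\bmod4&\hat L&\bar L&\dv\\ \hline
1&x\text{ odd}&\text{any}&(x,2y,z)&(x,4y,2z)&1,2,4\\
2&x\text{ even},\ z_1z_2\text{ odd},\ Q(y)\text{ odd}&2&(x,2y,z)&(\frac x2,2y,z)&2,4,2\\
3&x\text{ even},\ z_1z_2\text{ odd},\ Q(y)\text{ even}&2&(x,2y,z)&(\frac x2,2y,z)&2,4,2\\
4&x\text{ even},\ z_1+z_2\text{ odd}&3&(x,2y,z)&(\frac x2,2y,z)&2,4,2\\
5&x,z\text{ even},\ x/2\text{ odd}&0&(\frac x2,y,\frac z2)&(\frac x2,2y,z)&2,2,2\\
6&x,z\text{ even},\ x/2\text{ even}&0&(\frac x2,y,\frac z2)&(\frac x4,y,\frac z2)&4,2,1\\ \hline
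\end{array}
\end{equation}
Here we use that $L$ is primitive: all the gcd's involved are powers of 2, and $y$ is odd in types 5 and 6. In types 2 and 3 we have $|z|^2\equiv2\pmod8$, so
\begin{equation}\label{eq:parity}
Q(x/2)+Q(y)\equiv\frac{d+2}{4}\pmod2 .
\end{equation}

\begin{proposition}\label{prop:orbits}
For each type and each $d>0$ allowed by \eqref{eq:types}, there are vectors $L$ of that type with $L^2=2d$. They all lie in one $O(I)$-orbit.
\end{proposition}
\begin{proof}
With $y_3=y_4=0$, the following vectors $(x;y_1,y_2;z)$ have types 1 to 6, in order:
\begin{gather*}
(1,d;0,0;0,0),\qquad(2,\tfrac{d-2}2;1,1;1,1),\qquad(2,\tfrac{d+2}2;0,0;1,1),\\
(2,\tfrac{d+1}2;0,0;1,0),\qquad(2,0;1,\tfrac d4;0,0),\qquad(0,0;1,\tfrac d4;0,0).
\end{gather*}
Since $I=P^*(4)$, we have $O(I)=O(P)$. The class of $L$ in $A_P$ is its \emph{residue} $(x\bmod4,\ z\bmod2)$. As $P$ has the summand $U^2$, Theorem \ref{thm:Eichler} shows that $d$ and the residue determine the orbit. It remains to bring the residue to a value that depends only on $d$ and the type. We use the isometry $-1$, the swaps $x_1\leftrightarrow x_2$ and $z_1\leftrightarrow z_2$, and the transvections
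\[
t_w(x_1,x_2;y;z)=\big(x_1,\ x_2+2w_1z_1+2w_2z_2+x_1|w|^2;\ y;\ z+x_1w\big),\qquad w\in\Z^2 .
\]
All of them preserve $Q(y)$ and $Q(x)-|z|^2$.

In type 1, a swap and a sign give $x_1\equiv1\pmod4$, and then $t_z$ makes $z$ even. This forces $x_2\equiv d\pmod4$. In the other types $x$ is even, so $t_w$ changes only the entry $x_2$ of the residue.
\begin{itemize}
\item In types 2 and 3, $t_{(1,0)}$ changes $x\equiv(0,2)$ into $(0,0)$. Using the swap, we reach $x\equiv(0,0)$ or $x\equiv(2,2)$. By \eqref{eq:parity}, $d$ and the type decide which.
\item In type 4, $t_{(1,1)}$ adds 2 to $x_2$ modulo 4. Using the swaps, we reach $x\equiv(0,0)$, $z\equiv(1,0)$.
\item In type 5, $t_{(1,0)}$ changes $x\equiv(2,2)$ into $(2,0)$. Using the swap, we reach $x\equiv(2,0)$.
\item In type 6 the residue is zero.\qedhere
\end{itemize}
\end{proof}

\subsection{The N\'eron--Severi lattices}
We now check that the symbols in Theorem \ref{main2} denote well defined and distinct lattices.

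\begin{proposition}\label{prop:lattices}
\begin{enumerate}
\item Two lattices $\Gamma_{\hat L}$ are isometric if and only if the vectors $\hat L$ have the same square and divisibility.
\item Two lattices $(\Omega_4)_L$ are isometric if and only if the vectors $L$ have the same square and type. The same condition characterizes when two lattices $M_{\bar L}$ are isometric.
\end{enumerate}
\end{proposition}
\begin{proof}
The lattice $K_v$ is indefinite of rank 15, and $\ell(K_v)=\ell(T_v)\le7$. By Corollary \ref{cor:extend}, it is determined by $T_v$, hence by the $O(K^\perp)$-orbit of $v$. Also, $|A_{K_v}|=|A_K|\,v^2/\dv(v)^2$.

(1) Write $S=J(2)$ with $J=U^3\oplus A_1^2$, and regard $v=\hat L$ as a vector of $J$. Its divisibility in $J$ is 1 or 2. In the second case, $v/2$ gives one of the three nonzero classes of $A_J$. These have squares $-\frac12,-\frac12,-1$, and the swap $z_1\leftrightarrow z_2$ exchanges the first two. In both cases, Theorem \ref{thm:Eichler} shows that square and divisibility determine the orbit. Conversely, $|A_{\Gamma_v}|$ determines them: by \eqref{eq:types}, it is a multiple of $2^{10}$ if the divisibility in $S$ is 2, and it is $2^8d$ with $4\nmid d$ if the divisibility is 4.

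(2) The condition is sufficient by Proposition \ref{prop:orbits}. For the converse, let $(K,v)$ be $(\Omega_4,L)$ or $(M,\bar L)$, and put $v^2=2n$, $k=\dv(v)$. By \eqref{eq:types}, the pair $(k,n)$ determines $d$ and the type, except that it does not separate types 2 and 3. We first recover $(k,n)$ from the group $A=A_{K_v}\simeq A_{T_v}$.

\emph{Types 1, 5, 6.} Here $k=1$ or $4\mid n$. Write $K^\perp=U\oplus U(4)\oplus C$. Since $(k,n)$ determines the orbit, we may take $v$ to be the vector
\[
(1,n;0,0),\qquad(2,0;1,\tfrac n4),\qquad(0,0;1,\tfrac n4)
\]
of $U\oplus U(4)$, for $k=1,2,4$ respectively. Its complement in $U\oplus U(4)$ is $U(4/k)\oplus\langle-2n\rangle$. This is clear for $k=1,4$; for $k=2$, use the basis $(-1,0;0,0)$, $(0,-2;0,1)$, $(2,0;1,-\frac n4)$. So $A\simeq A_C\oplus H$ with $H=(\Z/\frac4k)^2\oplus\Z/2n$, and $A$ determines $H$. The group $H$ is cyclic exactly when $k=4$, and contains $(\Z/4)^2$ exactly when $k=1$. It thus determines $k$, and then $n$.

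\emph{Types 2, 3, 4.} Here $k=2$ and $n=d$ is not a multiple of 4. The group $A$ is a subquotient of $A_K\oplus\Z/2d$, so it has no element of order 8. This separates it from the cases $k=2,4$ above. Its order $|A_K|\,d/2$ is not a multiple of $2|A_K|$, which separates it from the case $k=1$. The order also determines $d$.

\emph{Type 2 against type 3.} Let $\maj(T_v)\in\Z/2$ be the value that $t^2/2\bmod2$ takes most often on $T_v/2T_v$; we shall see that there is no tie. It depends only on $T_v\otimes\Z_2$, hence only on the isometry class of $K_v$. The lattice $T_v$ is the kernel of the surjection $K^\perp\to\Z$, $t\mapsto t\cdot v/2$. So $T_v/2T_v$ is the kernel of the same map modulo 2. Write $t=(a,b,c)$, and let $B$ be the polar form of $Q$.

For $K=\Omega_4$, this kernel is given by $c_1+c_2\equiv B(a,x/2)$, and on it
\[
t^2/2\equiv Q(a)+c_1+c_2\equiv Q(a+x/2)+Q(x/2).
\]
For $K=M$, it is given by $c_1+c_2\equiv B(b,y)$, and on it
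\[
t^2/2\equiv Q(b)+c_1+c_2\equiv Q(b+y)+Q(y).
\]
In both kernels every value of $(a,b)$ occurs twice. The form $Q$ vanishes on 3 of the 4 vectors of $(\Z/2)^2$, and on 10 of the 16 vectors of $(\Z/2)^4$. With \eqref{eq:parity} we get
\begin{equation}\label{eq:maj}
\maj(T_L)=Q(x/2)=Q(y)+\frac{d+2}4,\qquad \maj(T_{\bar L})=Q(y)\qquad\text{in }\Z/2 .
\end{equation}
For fixed $d$, both values separate type 2 from type 3.
\end{proof}

So for $d\equiv2\pmod4$ there are exactly two lattices $(\Omega_4\oplus\langle2d\rangle)'$, and exactly two lattices $(M\oplus\langle2d\rangle)'$. We give the superscript $(1)$ to those of type 2 and $(2)$ to those of type 3. By \eqref{eq:maj}, this does not depend on the coordinates. Every other symbol in Theorem \ref{main2} denotes a single lattice.

\begin{remark}
The superscripts agree with those of \cite{Piroddi}. In types 2 and 3, the class of $L/2$ in $A_I\simeq A_{\Omega_4}$ is given by $y\bmod2$. There are 6 such classes with $Q(y)$ odd and 10 with $Q(y)$ even. These are the orbits of sizes 6 and 10 that carry the labels $(1)$ and $(2)$ there.
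\end{remark}

\subsection{Relations between the families}
By a \emph{family} we mean the set of K3 surfaces whose N\'eron--Severi lattice is isometric to a given lattice of signature $(1,14)$.

\begin{theorem}\label{thm:table}
Consider the pairs $(X,\tau)$ with $X$ projective of Picard number 15. For such a pair, let $L$ be the ample generator of $NS(X)\cap I$, and let $L^2=2d$.
\begin{enumerate}
\item The lattices $NS(X)$, $NS(\tilde Z)$, $NS(\tilde Y)$ form the row of the table in Theorem \ref{main2} whose number is the type of $L$. Their summands of rank one are generated by $L$, $\hat L$, $\bar L$, where
\[
\hat L=\begin{cases}\pi_{2*}L&\text{in rows 1--4,}\\ \pi_{2*}L/2&\text{in rows 5, 6,}\end{cases}
\qquad
\bar L=\begin{cases}\pi_{4*}L&\text{in row 1,}\\ \pi_{4*}L/2&\text{in rows 2--5,}\\ \pi_{4*}L/4&\text{in row 6.}\end{cases}
\]
The lattice $N\oplus\Z\hat L$ has index 2 in its primitive closure in rows 1--4, and is primitive in rows 5 and 6.
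\item Every row occurs for every $d>0$ in the indicated congruence class.
\item Every projective K3 surface of Picard number 15 polarized by $\Omega_4$, $\Gamma$ or $M$ is isomorphic, respectively, to the surface $X$, $\tilde Z$ or $\tilde Y$ of such a pair.
\item The assignment $X\mapsto\tilde Y$ induces a bijection between the $\Omega_4$-polarized families and the $M$-polarized families.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The pull-backs $P\otimes\Q\to S\otimes\Q\to I\otimes\Q$ are isomorphisms that rescale the forms and match the periods. So the algebraic classes in $S$ and $P$ are the multiples of $\hat L$ and $\bar L$, and
\[
NS(X)=(\Omega_4)_L,\qquad NS(\tilde Z)=\Gamma_{\hat L},\qquad NS(\tilde Y)=M_{\bar L}.
\]
Comparing \eqref{eq:push} with \eqref{eq:types} gives the formulas for $\hat L$ and $\bar L$. Their squares follow, since $(\pi_{2*}L)^2=4d$ and $(\pi_{4*}L)^2=8d$. By Lemma \ref{lem:index}, the three indices are given by the last column of \eqref{eq:types}. This is the table.

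By Lemma \ref{lem:pull}, $\hat L/k$ lies in $(N^\perp)^*$ exactly when $\pi_2^*\hat L/k$ is integral. Now $\pi_2^*\hat L$ is $2L$ in rows 1--4 and $L$ in rows 5 and 6. So the divisibility of $\hat L$ in $N^\perp$ is 2 or 1 accordingly, and Lemma \ref{lem:index} gives the last assertion.

(2) By Proposition \ref{prop:orbits}, there is $L\in I_0$ of the given type and square. The lattice $T_L$ has signature $(2,5)$, and a very general period $\omega\in T_L\otimes\C$ satisfies $\omega^\perp\cap I_0=\Z L$. Lemma \ref{lem:period} gives a pair with $NS(X)\simeq(\Omega_4)_L$, and $X$ is projective because $L^2>0$. By Proposition \ref{prop:lattices}(2), this pair belongs to the required row.

(3) Let $W$ be such a surface, polarized by $K$. Identify $K^\perp\subset H^2(W,\Z)$ with $I_0$, $S_0$ or $P_0$, pull the period of $W$ back to $I_0\otimes\C$, and apply Lemma \ref{lem:period}. We obtain a pair $(X,\tau)$ and an isometry $I\to I_0$ that matches the periods. By Proposition \ref{prop:three}, it induces isometries $P\to P_0$ and $S\to S_0$ that match the periods as well. Hence $X$ is projective of Picard number 15, and the transcendental lattice of $W$ is Hodge isometric to that of $X$, $\tilde Z$ or $\tilde Y$. Since $NS(W)$ is indefinite of rank 15 with $\ell\le7$, Corollary \ref{cor:extend} extends this isometry to $H^2$. The Torelli theorem gives the isomorphism.

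(4) By (1)--(3), the lattices of the $\Omega_4$-polarized families are exactly the entries of the column $NS(X)$, and those of the $M$-polarized families are exactly the entries of the column $NS(\tilde Y)$. By Proposition \ref{prop:lattices}(2), an entry of either column determines the row and $d$.
\end{proof}

\end{document}
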